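# A direct proof that weak inverse mean curvature flow in hyperbolic space becomes smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvie proved that a proper weak inverse mean curvature flow in $\mathbb H^n$ is star-shaped after an explicit time, and smooth after that time if $3\le n\le7$. We give a short proof that works on the weak solution itself. Reflection makes the level sets Lipschitz graphs. Comparing the solution with its dilates bounds its radial derivative from below. Linear estimates then give smoothness. No auxiliary flow is constructed, no regularity theory for almost minimal boundaries is used, and the proof works in every dimension.

## 1. Introduction

Let $n\ge2$ and $m=n-1$, and let $r$ be the distance from a point $0\in\mathbb H^n$. Let $\Omega_0\ni0$ be a bounded domain with smooth boundary $\Sigma_0$. Following Huisken and Ilmanen [HI1], a *proper weak solution* of inverse mean curvature flow (IMCF) starting from $\Omega_0$ is a locally Lipschitz function $u:\mathbb H^n\to\mathbb R$ with the following properties: $\Omega_0=\{u<0\}$, $u\to\infty$ at infinity, and for each $t>0$ the set $\Omega_t=\{u<t\}$ minimizes
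$$J(F)=|\partial^*F|-\int_F|\nabla u|$$
among bounded sets $F\supset\Omega_0$ of finite perimeter. Put $\Sigma_t=\partial\Omega_t$ and
$$r_+=\max_{\Sigma_0}r,\qquad r_-=\min_{\Sigma_0}r,\qquad T=m\log\frac{\sinh r_+}{\sinh r_-}.$$

**Theorem.** *Let $u$ be a proper weak solution in $\mathbb H^n$, $n\geq2$.*

**(a)** *For $t>T$, $\Sigma_t$ is the radial graph of a Lipschitz function $r_t$ on $\mathbb S^{m}$. Wherever $r_t$ is differentiable,*
$$|Dr_t|\le\frac{\sinh r_+\,\sinh r_t}{\sqrt{\sinh^2r_t-\sinh^2r_+}}.$$

**(b)** *On $\{u>T\}$ we have $\sinh r\;\partial_ru\ge\frac12(u-T)\sinh r_+$.*

**(c)** *The function $u$ is smooth on $\{u>T\}$, and $(\Sigma_t)_{t>T}$ is a smooth solution of IMCF.*

### Previous results

Part (a), and part (c) for $3\le n\le7$, form the main theorem of Harvie [H1, Theorem 1.1]. Eventual smoothness was proved earlier in $\mathbb R^n$ by Huisken and Ilmanen [HI2], and in asymptotically hyperbolic $3$-manifolds by Shi and Zhu [SZ]. Bourni, Espinar and Mishra [BEM] have since proved star-shapedness for level-set solutions of a large class of expanding flows in $\mathbb H^n$. For smoothness of IMCF in low dimensions they refer to [H1] and [LW].

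Harvie proves (a) by the reflection method of Chow and Gulliver [CG] (see also [H2]), computing explicitly with sphere inversions. His proof of (c), the only one I know of, has three stages.

1. Regularity theory for almost minimal boundaries shows that $\Sigma_t$ is $C^{1,\alpha}$. This is where $n\le7$ is used.
2. A theorem of Li and Wei [LW, Theorem 1.2] provides a smooth flow starting from $\Sigma_t$. Most of the work lies in that theorem. Its proof smooths the hypersurface by mean curvature flow, solves classical IMCF for all time from each approximation, proves uniform curvature and higher-order estimates, and passes to a limit.
3. The new flow is glued to $u$ and identified with it by uniqueness.

### What is new

We prove the lower bound (b) directly for the weak solution, by one maximum principle argument. This makes the equation for the graphs uniformly parabolic, so a difference quotient argument shows that they are smooth. All three stages above disappear, including the theorem of Li and Wei. The explicit bound (b) and the removal of the dimension restriction are by-products.

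For (a) we keep the reflection idea, but use it only infinitesimally. One right triangle then replaces the computation with inversions.

### Standard tools

We use the following four facts, together with interior Schauder estimates. The linear theory in (F3) and (F4) also underlies the earlier proof, so the only added tool is (F2).

**(F1) Comparison** [HI1, Lemmas 1.1, 1.2, 2.3, Theorem 2.2 and its proof]. A locally Lipschitz function $v$ is a *weak solution in an open set* $O\subset\mathbb H^n$ if
$$\int\big(|\nabla(v+\eta)|-|\nabla v|+\eta|\nabla v|\big)\ge0\tag{1}$$
for all Lipschitz $\eta$ with compact support in $O$. The function $u$ is a weak solution outside $\overline{\Omega_0}$. Arrival times of smooth flows are weak solutions. If $v$ is a weak solution, so is $\min(v,k)$ for constant $k$. If $v,w$ are weak solutions in $O$ and $\{v>w\}\Subset O$, then $v\le w$.

Applying this to $\min(v,k)-1/k$ and letting $k\to\infty$ gives the form we use: *if $v,w\in C(\overline O)$ are weak solutions in $O$, $v\le w$ on $\partial O$, and $w\to\infty$ at infinity, then $v\le w$ in $O$.*

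**(F2) The theorem on sums** [CIL, Theorem 3.2]. Let $U,V$ be continuous on open subsets of $\mathbb R^n$. Suppose that $U(x)-V(y)-|x-y|^2/(2\varepsilon)$ has a local maximum at $(x,y)$, and put $p=(x-y)/\varepsilon$. Then there are symmetric matrices $X\le Y$ such that $(p,X)$ is an upper jet of $U$ at $x$ and $(p,Y)$ is a lower jet of $V$ at $y$. Here an *upper (lower) jet* at a point is a limit of pairs (gradient, Hessian) of $C^2$ functions that touch from above (below) at points tending to the given one.

**(F3) The $W^{2,q}$ estimate.** Let $\psi$ be a Lipschitz weak solution of $\operatorname{div}(D\psi/\sqrt{1+|D\psi|^2})=f\in L^\infty$ on $\mathbb S^m$, and let $q<\infty$. Then $\|\psi\|_{W^{2,q}}$ is bounded in terms of $m$, $q$, $\|\psi\|_{C^{0,1}}$ and $\|f\|_\infty$.

Indeed, the equation is uniformly elliptic because $D\psi$ is bounded. The Caccioppoli and De Giorgi–Nash estimates for difference quotients give $W^{2,2}\cap C^{1,\alpha}$ bounds, and then the Calderón–Zygmund estimate applies [GT, Theorems 8.24 and 9.11, Lemma 9.16].

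**(F4) The Krylov–Safonov estimate** ([KS]; for unbounded $b$ see [KST, §§2, 4]). Let $Q'\Subset Q$ be bounded cylinders in $\mathbb R^m\times\mathbb R$, and let $b\in L^q(Q)$ with $q>m+2$. Let $(a^{ij})$ be measurable and symmetric with eigenvalues in $[1/L,L]$. Suppose that $z\in W^{2,1}_q(Q)$, $|z|\le L$, and
$$|z_t-a^{ij}z_{ij}|\le b\,(1+|Dz|)\quad\text{a.e.}$$
Then $\|z\|_{C^\alpha(Q')}\le C$, where $\alpha>0$ and $C$ depend only on $m,q,L,b,Q,Q'$.

### Notation

We work in the Poincaré ball, with metric $g=\lambda^2|dx|^2$, where $\lambda=2/(1-|x|^2)$. Write $x=e^s\theta$ with $s<0$ and $\theta\in\mathbb S^m$. Then
$$g=\sinh^2r\,(ds^2+g_{\mathbb S^m}),\qquad \frac{dr}{ds}=\sinh r,\qquad \lambda|x|^2=\cosh r-1.\tag{2}$$
We write $\nabla$ for the hyperbolic gradient, $D$ for derivatives in $\theta$, and $d$ for distance on $\mathbb S^m$. Put
$$\kappa=\sinh r_+,\qquad \Lambda(s)=\frac{\kappa}{\sqrt{\sinh^2r-\kappa^2}}\quad\text{for } r=r(s)>r_+.$$
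The function $\Lambda$ is decreasing.

## 2. Star-shapedness: proof of (a)

The expanding spheres $m\log(\sinh r/\sinh r_-)$ form a solution that is nonnegative on $\Sigma_0$. By (F1) it dominates $u$ outside $\Omega_0$. Equivalently,
$$\sinh r\ge\kappa\, e^{(u-T)/m}\qquad\text{on }\{u\ge0\}.\tag{3}$$

**Lemma 1.** *If $r(s)>r_+$ and $s+\Lambda(s)\,d(\theta,\theta')\le s'<0$, then $u(s',\theta')\ge u(s,\theta)$.*

*Proof.* Let $u$ be differentiable at a point $x$ with $r>r_+$. Let $e=(\dot s,\dot\theta)$ be a vector at $x$ with $\dot s>\Lambda|\dot\theta|$. By (2), this says that the angle $\gamma$ between $e$ and $\partial_r$ satisfies $\sinh r\cos\gamma>\kappa$.

Let $P$ be the totally geodesic hyperplane through $x$ orthogonal to $e$. By the sine rule in a right triangle,
$$\sinh\operatorname{dist}(0,P)=\sinh r\cos\gamma>\sinh r_+.$$
So $\overline{\Omega_0}$ misses both $P$ and the open half-space $\Pi$ into which $e$ points.

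Let $\sigma$ be the reflection in $P$. Both $u\circ\sigma$ and $u$ are weak solutions in $O=\Pi\setminus\sigma(\overline{\Omega_0})$. They agree on $P$, and $u\circ\sigma=0\le u$ on $\sigma(\Sigma_0)$. By (F1), $u\circ\sigma\le u$ in $O$. Differentiating at $x$ gives $du(e)\ge0$. By continuity in $e$, this holds whenever $\dot s\ge\Lambda|\dot\theta|$.

Now let $R_\tau$ be the rotation by the angle $\tau d(\theta,\theta')$ in a fixed $2$-plane, with $R_1\theta=\theta'$. The curves $\tau\mapsto(\bar s+\tau(s'-s),R_\tau\bar\theta)$, for $\bar s\ge s$ and $\tau\ge0$, satisfy $\dot s\ge\Lambda|\dot\theta|$. By the theorems of Rademacher and Fubini, $u$ is nondecreasing along almost all of them. By continuity it is nondecreasing along all of them. ∎

For $t>T$ define
$$\varphi(\theta,t)=\min\{s:u(s,\theta)\ge t\}.$$
By (3), $\Lambda(\varphi)$ is defined and bounded, locally uniformly in $t$. Lemma 1 gives $\Omega_t=\{s<\varphi(\theta,t)\}$, with $s=-\infty$ at the origin, and
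$$\varphi(\theta',t)\le\varphi(\theta,t)+\Lambda(\varphi(\theta,t))\,d(\theta,\theta').$$
Hence $\Sigma_t$ is the graph of the Lipschitz function $\varphi(\cdot,t)$, and $|D\varphi|\le\Lambda(\varphi)$ wherever $D\varphi$ exists. Since $Dr_t=\sinh r_t\,D\varphi$, this proves (a).

## 3. The radial derivative: proof of (b)

We first check that $u$ solves its equation in the viscosity sense. Write $H_\zeta=\operatorname{div}(\nabla\zeta/|\nabla\zeta|)$ for the mean curvature of the level sets of $\zeta$.

**Lemma 2.** *Suppose that $\zeta\in C^2$ touches $u$ from above at a point of $\{u>0\}$ where $\nabla\zeta\ne0$. Then $H_\zeta\ge|\nabla\zeta|$ there. If $\zeta$ touches from below, the reverse inequality holds.*

*Proof.* After adding a quartic term, we may assume that the contact is strict in a small closed ball. In that ball put $\eta=\min(\zeta-u-\varepsilon,0)$ in the first case and $\eta=\max(\zeta-u+\varepsilon,0)$ in the second. Then $\eta\not\equiv0$, $|\eta|\le\varepsilon$, and the support of $\eta$ shrinks to the contact point as $\varepsilon\to0$.

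Let $N=\nabla\zeta/|\nabla\zeta|$. Almost everywhere on $\{\eta\ne0\}$ we have $\nabla(u+\eta)=\nabla\zeta$, and therefore $|\nabla u|\ge|\nabla\zeta|-\langle N,\nabla\eta\rangle$. Inserting this in (1) and integrating by parts gives
$$0\le\int\Big(\eta|\nabla\zeta|+(1-\eta)\langle N,\nabla\eta\rangle\Big)=\int\eta\Big(|\nabla\zeta|-\big(1-\tfrac\eta2\big)H_\zeta\Big).$$
Divide by $\int|\eta|$ and let $\varepsilon\to0$. ∎

We now compare $u(x)$ with $u(ax)$ for $a>1$. The argument is a two-point maximum principle in the style of Ishii and Lions [IL]. The favourable sign comes from the negative curvature, as it does in the estimate of Li and Wei [LW] for smooth flows. Treating $a$ as a variable forces the test functions to have nonzero gradient, so possible jumps of the flow need no separate treatment.

Fix $t>T$. Put $\delta=(t-T)/2$ and $E=\{|u-t|<\delta\}$. Define $U$ on $E$ by
$$u=G(U),\qquad G(U)=t+\delta\tanh U.$$
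Then $G'>0$ and $|G''|\le2\delta$. Since $u-T>\delta$ on $E$, (3) gives
$$m(\sinh^2r-\kappa^2)>2\delta\kappa^2\qquad\text{on }E.\tag{4}$$

If $\xi$ has Euclidean gradient $p\neq0$ and Euclidean Hessian $X$ at $x$, then
$$H_\xi=\frac{\operatorname{tr}_{p^\perp}X+m\lambda\,x\cdot p}{\lambda|p|},\qquad|\nabla\xi|=\frac{|p|}\lambda .$$
Apply Lemma 2 to $\zeta=G(\xi)$ and pass to limits. Every upper jet $(p,X)$ of $U$ at $x$ with $p\ne0$ then satisfies
$$\operatorname{tr}_{p^\perp}X+m\lambda(x)\,x\cdot p\ \ge\ G'(U(x))\,|p|^2.\tag{5}$$
Lower jets with $p\neq0$ satisfy the reverse inequality.

**Claim.** *If $a\ge1$ and $x,ax\in E$, then $\Psi(x,a):=U(x)-U(ax)+\kappa\log a\le0$.*

The Claim gives $U_s\ge\kappa$, and so $u_s\ge\kappa\delta$ at every point of $\{u=t\}$ where $u_s$ exists. Since $t>T$ is arbitrary and $u_s=\sinh r\,\partial_ru$, this proves (b) wherever the derivative exists. Section 4 shows that it exists everywhere on $\{u>T\}$.

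*Proof of the Claim.* By Lemma 1, $U(x)\le U(ax)$. Also $a$ is bounded, so $M=\sup\Psi$ is finite. Suppose that $M>0$.

*Step 1: the supremum is attained.* Any maximizing sequence has a subsequence $(x_k,a_k)\to(x,a)$ with $x,ax\in\overline E$ and $\kappa\log a\ge M$. Since $a>1$, Lemma 1 gives, for large $k$,
$$u(x)\le u(a_kx_k)<t+\delta,\qquad u(ax)\ge u(x_k)>t-\delta.$$
So $U(x_k)$ is bounded above and $U(a_kx_k)$ is bounded below. As $U(a_kx_k)\le U(x_k)+\kappa\log a_k$, both are bounded, and hence $x,ax\in E$. Thus the set $Z$ of maximizers is nonempty, compact, and contained in $\{a>1\}$.

*Step 2: doubling the variables.* Take a compact neighbourhood of $\{(x,x,a):(x,a)\in Z\}$ in the open set $\{(x,y,a):x\in E,\ ay\in E,\ a>1\}$. Let $(x,y,a)$ be a maximum point, in this neighbourhood, of
$$U(x)-U(ay)+\kappa\log a-\frac{|x-y|^2}{2\varepsilon}.$$
The maximum is at least $M$. So $|x-y|^2=O(\varepsilon)$, and along a sequence $\varepsilon\to0$ these points converge to some $(\bar x,\bar x,\bar a)$ with $(\bar x,\bar a)\in Z$. In particular they are eventually interior maxima. The vectors $p=(x-y)/\varepsilon$ are bounded because $U$ is locally Lipschitz, so we may assume that $p\to\bar p$.

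The variation $(e^\tau y,e^{-\tau}a)$ leaves $ay$ fixed. Differentiating at $\tau=0$ gives
$$y\cdot p=\kappa.$$
In particular $p\ne0$, and $\bar x\cdot\bar p=\kappa$.

Up to a constant, $\xi=|\cdot-y|^2/(2\varepsilon)$ touches $U$ from above at $x$. So Lemma 1 gives $|D\xi|\le\Lambda\xi_s$ at $x$. Here $\xi_s=x\cdot p$ and $\xi_s^2+|D\xi|^2=|x|^2|p|^2$. In the limit, with $\bar r=r(\bar x)$,
$$|\bar x|^2|\bar p|^2\le(1+\Lambda^2)\kappa^2=\frac{\kappa^2\sinh^2\bar r}{\sinh^2\bar r-\kappa^2}.\tag{6}$$

*Step 3: the contradiction.* Keep $a$ fixed and apply (F2) to $U$ and $V=U(a\,\cdot)$. We obtain $X\le Y$ such that $(p,X)$ is an upper jet of $U$ at $x$ and $(p/a,Y/a^2)$ is a lower jet of $U$ at $ay$. Multiply the reverse of (5) at $ay$ by $a^2$ and subtract (5) at $x$. Since $X\le Y$,
$$m\big(a^2\lambda(ay)\,y\cdot p-\lambda(x)\,x\cdot p\big)\le\big(G'(U(ay))-G'(U(x))\big)|p|^2.$$
Let $\varepsilon\to0$, multiply by $|\bar x|^2$, and use (2):
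$$m\kappa\big(\cosh r(\bar a\bar x)-\cosh\bar r\big)\le\big(G'(U(\bar a\bar x))-G'(U(\bar x))\big)\,|\bar x|^2|\bar p|^2.$$

The left side is at least $m\kappa\sinh^2\bar r\,\log\bar a$, because $\frac d{ds}\cosh r=\sinh^2r$. On the right, $M>0$ gives $0\le U(\bar a\bar x)-U(\bar x)<\kappa\log\bar a$, so the first factor is at most $2\delta\kappa\log\bar a$. With (6) we obtain
$$m(\sinh^2\bar r-\kappa^2)\le2\delta\kappa^2.$$
This contradicts (4). ∎

## 4. Smoothness: proof of (c)

By Sections 2 and 3, $\varphi$ is locally Lipschitz on $\mathbb S^m\times(T,\infty)$. The map $(\theta,t)\mapsto(\varphi(\theta,t),\theta)$ is a locally bi-Lipschitz homeomorphism onto $\{u>T\}$, with inverse $(s,\theta)\mapsto(\theta,u)$. In particular, $\varphi_t$ is locally bounded between positive constants. Put $W=\sqrt{1+|D\varphi|^2}$. Differentiating $u(\varphi,\theta)=t$ gives
$$\sqrt{u_s^2+|Du|^2}=W/\varphi_t\quad\text{a.e.}$$

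**The equation.** Let $\mu(s)=\sinh^mr$, so that $\mu'/\mu=m\cosh r$. Among uniformly nearby Lipschitz functions $\psi$, the function $\varphi(\cdot,t)$ minimizes
$$J(\{s<\psi\})=\int_{\mathbb S^m}\Big(\mu(\psi)\sqrt{1+|D\psi|^2}-\int_{-\infty}^{\psi}\mu\sqrt{u_s^2+|Du|^2}\,ds\Big)d\theta.$$
The inner integral is locally Lipschitz in its upper limit, and its derivative equals the integrand at a.e. $(s,\theta)$. Bi-Lipschitz maps preserve null sets. So for a.e. $t$, this derivative at $s=\varphi(\theta,t)$ exists and equals $\mu W/\varphi_t$ for a.e. $\theta$.

For such $t$, dominated convergence lets us take the first variation in the direction $\eta/\mu(\varphi)$, for any $\eta\in C^\infty(\mathbb S^m)$. The result is the weak form of
$$-\operatorname{div}\frac{D\varphi}{W}+\frac{m\cosh r(\varphi)}{W}=\frac{W}{\varphi_t}.\tag{7}$$

Fix $q>m+2$. By (F3), $\varphi(\cdot,t)$ is bounded in $W^{2,q}$, locally uniformly in $t$. So $\varphi\in W^{2,1}_{q,\mathrm{loc}}$, and in local coordinates (7) reads
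$$\frac1{\varphi_t}=B(\theta,\varphi,D\varphi)-A^{ij}(\theta,D\varphi)\,\varphi_{ij}\quad\text{a.e.}\tag{8}$$
Here $A^{ij}$ and $B$ are smooth, and $(A^{ij})$ is positive definite.

**Hölder continuity of $\varphi_t$.** Work in a relatively compact coordinate cylinder. For small $\tau>0$ put $\tilde\varphi(\theta,t)=\varphi(\theta,t+\tau)$ and $z=(\tilde\varphi-\varphi)/\tau$. Then $z$ is bounded independently of $\tau$. Subtracting the equations (8) for $\varphi$ and $\tilde\varphi$ gives
$$\big|z_t-\varphi_t\tilde\varphi_t\,A^{ij}(\theta,D\tilde\varphi)\,z_{ij}\big|\le C\,(1+|D^2\varphi|)(1+|Dz|).$$
The constant $C$ and the ellipticity constants do not depend on $\tau$. By (F4), the functions $z$ satisfy a uniform interior Hölder bound. Letting $\tau\to0$ shows that $\varphi_t$ is locally Hölder continuous.

**Higher regularity.** For a.e. $t$, (8) is now a linear elliptic equation for $\varphi(\cdot,t)$ with Hölder coefficients and Hölder right side. Schauder theory [GT, Theorems 9.19 and 6.2] bounds $\varphi(\cdot,t)$ in $C^{2,\alpha}$, locally uniformly in $t$. By continuity the bound holds for every $t$. Interpolating with the Lipschitz bound in $t$ shows that $D\varphi$ and $D^2\varphi$ are locally Hölder continuous in $(\theta,t)$.

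Thus $\varphi$ is a classical solution, with Hölder continuous $\varphi_t$ and $D^2\varphi$, of
$$\varphi_t=(B-A^{ij}\varphi_{ij})^{-1}.$$
This equation is smooth and locally uniformly parabolic along $\varphi$. The parabolic Schauder estimates [L, Chapter IV], applied repeatedly to difference quotients, give $\varphi\in C^\infty$. Since $\varphi_t>0$, the inverse function theorem shows that $u$ is smooth on $\{u>T\}$.

Finally, the left side of (7) is $H\sinh r$, where $H$ is the mean curvature of $\Sigma_t$. The right side is $|\nabla u|\sinh r$. So $H=|\nabla u|>0$, and the flow of the vector field $\nabla u/|\nabla u|^2=\nu/H$, where $\nu$ is the outward unit normal, parametrizes $(\Sigma_t)_{t>T}$ as a smooth solution of IMCF. This completes the proof of the Theorem. ∎
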